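\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\lmf}{\lambda_{\rm mf}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title[Displacement convexity for Glauber dynamics]{Displacement convexity for
the entropy in Glauber dynamics up to the mean-field critical temperature}
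\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The entropic Ricci curvature of the Glauber dynamics of a weakly coupled spin
system, i.e.\ the optimal displacement convexity constant of its entropy, is
determined up to an error that vanishes with the individual couplings, uniformly
in the number of spins. For the Curie-Weiss model with $N$ spins and square-root
rates, the curvature equals $2(1-\beta)+O(1/N)$ up to the critical inverse
temperature $\beta=1$. The proof compares the dynamics with a nonlinear gradient
system whose Onsager operator is defined by the logarithmic mean, composed with
the state-dependent jump rates.
\end{abstract}

\maketitle

\section{Introduction}

The law of a reversible Markov chain on a finite set evolves as the gradient flow
of the relative entropy with respect to a nonlocal transportation metric
\cite{Maa11,Mie13}. This metric is built from the logarithmic mean
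\begin{equation}\label{1.log}
  \Lambda(s,t)=\int_0^1 s^pt^{1-p}dp=\frac{s-t}{\log s-\log t}.
\end{equation}
The largest $\lambda$ for which the entropy is displacement $\lambda$-convex is
called the entropic Ricci curvature of the chain \cite{ErMa12}. The flow contracts
the metric at the rate $\lambda$, and positive curvature implies modified
log-Sobolev, Talagrand, and Poincar\'e inequalities.

This paper addresses the question whether the curvature detects the phase
transition of a spin system. The basic test case is the Curie-Weiss model, with
Gibbs weights $\exp(\beta(x_1+\cdots+x_N)^2/(2N))$ on $\{-1,1\}^N$ and critical
inverse temperature $\beta=1$. Erbar et al.\ \cite{EFLS16} proposed to study this
transition on the level of curvature, both for the limit equation as $N\to\infty$
and for the particle system. We solve the second problem, and we identify the
curvature of all weakly coupled spin systems with pair interactions. Let us first
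recall what is known.

The first curvature bounds were obtained for birth-death chains \cite{Mie13} and
product chains \cite{ErMa12}. Bernoulli-Laplace, random transposition, and
zero-range models were treated in \cite{EMT15,FaMa16}. The available results for
Glauber dynamics are perturbative in $\beta$. For the Curie-Weiss model with the
square-root rates defined in \eqref{2.rates} below, Erbar et al.\ \cite{EHMT17}
derived, as $N\to\infty$, the lower bound $2(1-2\beta e^{2\beta})e^{-\beta}$, which
is positive for $\beta<0.28$. Using the coupling rates of Conforti \cite{Con22},
Pedrotti \cite{Ped23} improved it to
$$
  1-\beta+(1-2\beta)e^{-\beta}\quad\mbox{for }\beta\le 1/2.
$$
To our knowledge, this is the best bound in the literature. Modified log-Sobolev
inequalities for all $\beta<1$ are available by other methods \cite{AJKPV21}, but
they do not imply a curvature bound.

More is known about the limit equation. Its gradient structure was found in
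\cite{EFLS16}, and Erbar, Fathi, and Schlichting \cite{EFS20} proved that the
Curie-Weiss free energy is uniformly displacement convex for every $\beta<1$ (see
Kraaij \cite{Kra16} for a related notion of convexity). This concerns a function
of one variable, the magnetization. A bound for the particle system has to hold
for all probability measures on $\{-1,1\}^N$, which need be neither exchangeable
nor close to product measures. In fact, we show that the two curvatures may have
opposite signs for other models.

Our approach resembles that of Carrillo, J\"ungel, and Santos \cite{CJS16}. For
semidiscrete nonlinear Fokker-Planck equations, they composed the logarithmic mean
with the nonlinearity of the equation and deduced displacement convexity from the
diagonal dominance of a matrix. Suppose that the spin at site $i$ jumps from $a$
to $b$ at the rate $Q_{ab}(h_i)$, where $h_i$ is the field generated by the other
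spins. We attach a probability vector $\mu_i$ to {\em every} site and consider
\begin{equation}\label{1.mf}
  \pa_t\mu_i=Q(h_i[\mu])^\top\mu_i,\quad h_i[\mu]=W_i+\sum_j W_{ij}\mu_j,
\end{equation}
where $W_i$ and $W_{ij}$ are the external fields and the couplings. This is a
gradient system for the composed mean
\begin{equation}\label{1.mean}
  \Lambda\big(\mu_i(a)Q_{ab}(h_i[\mu]),\,\mu_i(b)Q_{ba}(h_i[\mu])\big),
\end{equation}
which for a single vector $\mu$ is the mean of \cite{EFLS16}. Let $\lmf$ be the
optimal lower bound for the Hessian of the free energy of \eqref{1.mf}.

Our main result states that the curvature $\lambda$ of the Glauber dynamics
satisfies
$$
  \lmf-C\delta^{1/28}\le\lambda\le\lmf+C\delta^2
$$
if the fields are bounded, $\sum_j|W_{ij}|^2\le\delta^2$ for all $i$, and $\delta$
is small; see Theorem \ref{thm.main}. The constant $C$ depends neither on the
number of sites nor on the interaction graph. For Ising models without external
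field, we obtain explicit values with a better error (Theorem \ref{thm.ising}).
The Curie-Weiss model with square-root rates has the curvature
$$
  \lambda=2(1-\beta)+O(1/N)\quad\mbox{for }0\le\beta\le 1,
$$
while $\lambda<0$ for $\beta>1$ and large $N$. For heat-bath rates and couplings
$J_{ij}$ of any sign with $\sum_j|J_{ij}|\le\beta\le 1$, we have
$\lambda\ge 1-\beta-C\delta^2$, and this is sharp for ferromagnets on regular
graphs. We do not compute $C$, we do not expect the exponent $1/28$ to be optimal,
and the sign of $\lambda$ at $\beta=1$ is left open.

We proceed as follows. Section \ref{sec.dc} contains the setting and an expansion
of the Hessian of the entropy in the couplings. It is applied to Ising models in
Section \ref{sec.ising}. In Section \ref{sec.gen}, we prove the main result and
give two counterexamples. Estimates for the composed mean and some elementary
inequalities are proved in Appendices \ref{sec.mean} and \ref{sec.hyp}.

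\section{Displacement convexity}\label{sec.dc}

For a finite set $Y$, let $X(Y)$ be the set of strictly positive probability
vectors on $Y$, and let $e_y$ be the unit vectors. Products and logarithms of
vectors are taken componentwise, and $[\psi]=\max\psi-\min\psi$ is the oscillation
of a vector $\psi$.

Let $S$ be a finite set of at least two spin values, $I$ a finite set of sites,
and $\Omega=S^I$. Given $W_i\in\R^S$ and $W_{ij}=W_{ji}^\top\in\R^{S\times S}$ with
$W_{ii}=0$, the Gibbs measure is
$$
  w(x)=\frac1Z\exp\bigg(\sum_iW_i(x_i)+\frac12\sum_{i,j}W_{ij}(x_i,x_j)\bigg).
$$
The field $h_i(x)=h_i[e_x]\in\R^S$, where $e_x=(e_{x_j})_{j\in I}$ and
$h_i[\,\cdot\,]$ is defined in \eqref{1.mf}, does not depend on $x_i$. We set
$\eps_{ij}=\max_{a,b}|W_{ij}(a,b)|$ and assume that, for some $R$, $\delta>0$,
\begin{equation}\label{2.hyp}
  \max_a|W_i(a)|+\sum_j\eps_{ij}\le R,\quad\sum_j\eps_{ij}^2\le\delta^2
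  \quad\mbox{for all }i\in I.
\end{equation}
Thus, all fields lie in $[-R,R]^S$. The rates are given by a smooth function
$Q:\R^S\to\R^{S\times S}$ with vanishing row sums such that
$e^{h_a}Q_{ab}(h)=e^{h_b}Q_{ba}(h)>0$ for $a\neq b$. Examples are the heat-bath
and the square-root rates,
\begin{equation}\label{2.rates}
  Q_{ab}(h)=\frac{e^{h_b}}{\sum_{a'}e^{h_{a'}}}\quad\mbox{and}\quad
  Q_{ab}(h)=e^{(h_b-h_a)/2}.
\end{equation}
Throughout the paper, the positive constants $c$, $C$, $\delta_0$, and those in
$O(\cdot)$, depend only on $S$, $Q$, and $R$.

We write $x^{i,a}$ for the configuration $x$ with $x_i$ replaced by $a$. For
$\rho\in X(\Omega)$ and $\Psi\in\R^\Omega$, we introduce the vectors
$$
  \mu_i(x)=\bigg(\frac{\rho(x^{i,a})}{\sum_b\rho(x^{i,b})}\bigg)_{a\in S},\quad
  \psi_i(x)=\big(\Psi(x^{i,a})\big)_{a\in S},
$$
which do not depend on $x_i$ either. The Glauber dynamics has the generator
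$\cL=\sum_i\cL_i$, where $\cL_i\Psi(x)=(Q(h_i(x))\psi_i(x))_{x_i}$. The equation
$\pa_t\rho=\cL^\top\rho$ is the gradient system $\pa_t\rho=-\cK(\rho)D\cF(\rho)$
with entropy $\cF(\rho)=\langle\rho,\log\rho-\log w\rangle$ and Onsager operator
$$
  \cK(\rho)=\frac12\sum_{x\neq y}\Lambda\big(\rho(x)\cL_{xy},\rho(y)\cL_{yx}\big)
  (e_x-e_y)\otimes(e_x-e_y).
$$
The squared distance $\W(\rho_0,\rho_1)^2$ is the infimum of
$\int_0^1\langle\cK(\rho)\Psi,\Psi\rangle dt$ over all curves from $\rho_0$ to
$\rho_1$ with $\pa_t\rho=\cK(\rho)\Psi$.

\begin{definition}[Entropic Ricci curvature]
The curvature of $\cL$ is the largest number $\lambda$ such that
$t\mapsto\cF(\rho_t)-\frac\lambda2t^2\W(\rho_0,\rho_1)^2$ is convex for all
constant speed geodesics $(\rho_t)_{t\in[0,1]}$.
\end{definition}

By \cite[Theorem~4.5]{ErMa12}, $\lambda$ is the largest number such that
$\cB\ge\lambda\cA$ for all $\rho\in X(\Omega)$ and $\Psi\in\R^\Omega$, where
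\begin{equation}\label{2.AB}
  \cA=\langle\cK(\rho)\Psi,\Psi\rangle,\quad
  \cB=\frac12\langle D\cK(\rho)[\cL^\top\rho]\Psi,\Psi\rangle
  -\langle\cK(\rho)\Psi,\cL\Psi\rangle.
\end{equation}
(The normalization of the rates in \cite{ErMa12} is removed by rescaling time.)
This is the only result from the literature that our proofs use.

Next, we define the corresponding objects for \eqref{1.mf}. For
$m\in(0,\infty)^S$ and $h$, $\psi\in\R^S$, let
$\Lambda_{ab}(m,h)=\Lambda(m_aQ_{ab}(h),m_bQ_{ba}(h))$ and
\begin{align*}
  K(m,h)&=\frac12\sum_{a\neq b}\Lambda_{ab}(m,h)(e_a-e_b)\otimes(e_a-e_b),\quad
  A(m,h,\psi)=\langle K(m,h)\psi,\psi\rangle,\\
  B(m,h,\psi)&=\frac12D_mA(m,h,\psi)[Q(h)^\top m]
  -\langle K(m,h)\psi,Q(h)\psi\rangle.
\end{align*}
We split $B=B^+-B^-$, where
$$
  B^+(m,h,\psi)=\frac12\sum_a\pa_{m_a}A(m,h,\psi)\sum_{b\neq a}m_bQ_{ba}(h)\ge 0
$$
is the contribution of the incoming fluxes. Detailed balance gives
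$Q(h)^\top m=-K(m,h)(\log m-h)$. Hence, \eqref{1.mf} is the gradient flow of the
free energy $\mu\mapsto\cF(\bigotimes_i\mu_i)$ for the block diagonal Onsager
operator $(K(\mu_i,h_i[\mu]))_{i\in I}$, whose coefficients are the means
\eqref{1.mean}.

For families $\mu\in X(S)^I$, $h=(h_i)$, $\psi=(\psi_i)$, and a family
$\nu=(\nu_j)$ of probability vectors, we abbreviate $A_i=A(\mu_i,h_i,\psi_i)$,
similarly $K_i$, $B_i$, $B_i^\pm$, and we set
\begin{align}
  M(\mu,\nu,h,\psi)&=\sum_iB_i+\sum_{i,j}\langle\nu_j,\Phi_{ij}\rangle,
  \label{2.M}\\
  \Phi_{ij}&=\frac12Q(h_j)W_{ji}\na_hA_i-DQ(h_j)[W_{ji}K_i\psi_i]\psi_j.\nonumber
\end{align}
The computation in \cite[Proposition~1]{CJS16} identifies
$M(\mu,\mu,h[\mu],\psi)$ as the second derivative of the free energy along
geodesics. Accordingly, we define
\begin{equation}\label{2.lmf}
  \lmf=\inf\Big\{M(\mu,\mu,h[\mu],\psi):\mu\in X(S)^I,\
  \sum_iA(\mu_i,h_i[\mu],\psi_i)=1\Big\}.
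\end{equation}

The estimates for $A$ and $B^\pm$ that we need are collected in Lemma
\ref{lem.one}. They involve the weight $\omega_i=(\min\mu_i)^{-1/4}\ge 1$ and show
that
\begin{equation}\label{2.basic}
  \omega_i[\psi_i]^2\le CB_i^+,\quad|B_i^-|\le CA_i^{1/2}[\psi_i],\quad
  |\Phi_{ij}|\le C\eps_{ij}A_i^{1/2}([\psi_i]+[\psi_j]).
\end{equation}
By Young's inequality and \eqref{2.hyp},
\begin{equation}\label{2.coer}
  M(\mu,\nu,h,\psi)\ge\frac12\sum_iB_i^+-C\sum_iA_i.
\end{equation}
This gives $\lmf\ge-C$, and the choice of uniform vectors $\mu_i$ gives
$\lmf\le C$.

We now compare \eqref{2.AB} with \eqref{2.M}. Let $\E$ be the expectation with
respect to $\rho$, and let $\mu_i$, $h_i$, $\psi_i$ be evaluated at the random
point $x$. Since $\Lambda$ is homogeneous of degree one, $\cA=\E\sum_iA_i$. We set
$$
  \cM=\E M(\mu,e_x,h,\psi),\quad\cE=\E\sum_iB_i^+.
$$
The function $A$ is concave and homogeneous in $m$, so that
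\begin{equation}\label{2.Xi}
  \Xi(m',m,h,\psi):=D_mA(m',h,\psi)[m]-A(m,h,\psi)\ge 0.
\end{equation}
For $i\neq j$ and $b\neq x_j$, let a prime denote the evaluation at $x^{j,b}$, and
let $r\in\R^S$ have the components $r_a=Q_{x_jb}(h_j(x^{i,a}))$. We define
$$
  G_{ij}(x,b)=A(\mu_i,h_i,\psi_i'-\psi_i)+\Xi(\mu_i',r\mu_i,h_i',\psi_i'),\quad
  \cG=\E\sum_{i\neq j}\sum_{b\neq x_j}G_{ij}(x,b).
$$
For constant rates, these two nonnegative terms are those of the identity for
squares in \cite[Section~3]{EMT15}. In the following expansion, the terms of first
order in the couplings are computed and not estimated.

\begin{proposition}\label{prop}
There exists $\delta_0\in(0,1]$ such that for $\delta\le\delta_0$ and all
$\rho$, $\Psi$,
$$
  \cM+c\cG-C\delta^2\cE\le\cB\le\cM+C\cG+C\delta^2\cE.
$$
\end{proposition}

\begin{proof}
We write $\cB=\sum_{i,j}\cB_{ij}$, where $\cB_{ij}$ is obtained from \eqref{2.AB}
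by keeping in $\cK$ the pairs $x$, $y$ that differ at site $i$ and replacing $\cL$
by $\cL_j$. By homogeneity, $\cB_{ii}=\E B_i$.

Let $i\neq j$ and $\eps=\eps_{ij}\le\delta$. We omit the index $i$ in $\mu_i$,
$h_i$, $\psi_i$, $K_i$, $\omega_i$ and set $\eta=\psi'-\psi$ and
$A(\cdot)=A(\mu,h,\cdot)$. Exchanging the initial and the final state of the jump
in the gain term of $\cL_j^\top\rho$, we find that
$\cB_{ij}=\E\sum_{b\neq x_j}T$, where
\begin{align*}
  T&=\frac12D_mA(\mu',h',\psi')[r\mu]-\frac12D_mA(\mu,h,\psi)[r\mu]
  -\langle K\psi,r\eta\rangle\\
  &=\frac12\Xi(\mu',r\mu,h',\psi')+\frac12\langle K(r\mu,h')\psi',\psi'\rangle
  -\frac12\langle\widetilde K\psi,\psi\rangle-\langle K\psi,r\eta\rangle
\end{align*}
and $\widetilde K=D_mK(\mu,h)[r\mu]$. Let $r_0=Q_{x_jb}(h_j(x))\ge c$ and
$\eta_0=\Psi(x^{j,b})-\Psi(x)$ be the components of $r$ and $\eta$ at $a=x_i$.
Then
\begin{equation}\label{2.r}
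  r_a-r_0=DQ_{x_jb}(h_j)[W_{ji}(e_a-e_{x_i})]+O(\eps^2),\quad
  h'-h=W_{ij}(e_b-e_{x_j}).
\end{equation}
By homogeneity, Taylor's formula, and Lemma \ref{lem.one} (iii),
\begin{equation}\label{2.taylor}
  K(r\mu,h')=\widetilde K+r_0D_hK[h'-h]+O(\eps^2)K,\quad
  \widetilde K=r_0K+O(\eps)K,
\end{equation}
and $D_hK[h'-h]=O(\eps)K$. Here, $O(\eps^k)K$ is a matrix of the same form as $K$
with coefficients $O(\eps^k)\Lambda_{ab}$. We insert these expansions together
with $\psi'=\psi+\eta$ and
$r\eta=r_0\eta+\eta_0(r-r_0)+(r-r_0)(\eta-\eta_0)$. The terms
$r_0\langle K\psi,\eta\rangle$ cancel, and we arrive at
$$
  T=\frac12\Xi+\frac{r_0}{2}A(\eta)+\frac{r_0}{2}\langle\na_hA_i,h'-h\rangle
  -\eta_0\langle K\psi,r-r_0\rangle+T_1,
$$
where, by Lemma \ref{lem.one} (i) and for sufficiently small $\delta_0$,
\begin{align*}
  |T_1|&\le C\big(\eps A(\eta)+\eps[\psi][\eta]+\eps^2[\psi]^2\big)\\
  &\le C\big(\eps A(\eta)+\eps[\psi](\omega A(\eta))^{1/2}+\eps^2[\psi]^2\big)
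  \le\frac{r_0}{4}A(\eta)+C\eps^2\omega[\psi]^2.
\end{align*}
The components of $K\psi$ sum to zero. Therefore, \eqref{2.r} implies that
\begin{align*}
  \sum_{b\neq x_j}r_0\langle\na_hA_i,h'-h\rangle
  &=\big(Q(h_j)W_{ji}\na_hA_i\big)_{x_j},\\
  \sum_{b\neq x_j}\eta_0\langle K\psi,r-r_0\rangle
  &=\big(DQ(h_j)[W_{ji}K_i\psi_i]\psi_j\big)_{x_j}+O(\eps^2)[\psi_i][\psi_j].
\end{align*}
These two sums produce $\langle e_{x_j},\Phi_{ij}\rangle$. By \eqref{2.basic}, the
errors are at most $C\eps_{ij}^2(B_i^++B_j^+)$, and summation over $i\neq j$
completes the proof.
\end{proof}

\begin{corollary}\label{coro}
After decreasing $\delta_0$, the following holds for $\delta\le\delta_0$.

{\rm (i)} We have $\lambda\le\lmf+C\delta^2$.

{\rm (ii)} If $\cA=1$ and $\cB\le\lambda+1$, then $\cE+\cG\le C$ and
$\cB\ge\cM-C\delta^2$.
\end{corollary}

\begin{proof}
(i) Let $(\mu,\psi)$ be admissible in \eqref{2.lmf} with value $M_*\le\lmf+1$. By
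\eqref{2.coer} and Lemma \ref{lem.one} (iii), $\sum_iB_i^+\le C$ for any choice of
the fields. We take $\rho=\bigotimes_i\mu_i$ and $\Psi(x)=\sum_i\psi_i(x_i)$. Then
$\mu_i'=\mu_i$, the vector $\psi_i'-\psi_i$ is constant, and the Taylor expansion
used for \eqref{2.taylor} gives $G_{ij}\le C\eps_{ij}^2[\psi_i]^2$. Hence,
$\cB\le\cM+C\delta^2$.

Since the spins are independent, $h_i(x)-h_i[\mu]$ has mean zero and second moment
$O(\delta^2)$. Conditionally on $x_j$, its mean is $O(\eps_{ij})$ and its second
moment is still $O(\delta^2)$. We expand $A_i$, $B_i$, and, conditionally on
$x_j$, $\Phi_{ij}$ to second order around $h[\mu]$. By Lemma \ref{lem.one} (iii),
this yields $\cA=1+O(\delta^2)$ and $\cM=M_*+O(\delta^2)$. It remains to let
$M_*\to\lmf$.

(ii) We have $\lambda\le C$ by (i), and $\cB\ge\cE/4+c\cG-C$ by Proposition
\ref{prop} and \eqref{2.coer}. This shows the first claim, and Proposition
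\ref{prop} then gives the second one.
\end{proof}

\section{Ising models}\label{sec.ising}

Let $S=\{-1,1\}$, $W_i=0$, and $W_{ij}(a,b)=J_{ij}ab$, where $J$ is symmetric with
zero diagonal. In this case, $\cM$ can be estimated directly. The fields have the
form $a\mapsto ah_i$, and in this section $h_i$ denotes the number
$\sum_jJ_{ij}x_j$. The Curie-Weiss model corresponds to $|I|=N$ and
$J_{ij}=\beta/N$ for $i\neq j$.

\begin{theorem}\label{thm.ising}
There exist absolute constants $C$, $\delta_0>0$ such that the following holds for
$0\le\beta\le 1$.

{\rm (i)} Let $\sum_j|J_{ij}|\le\beta$ and $\sum_jJ_{ij}^2\le\delta^2\le\delta_0^2$
for all $i$. Then the heat-bath dynamics satisfies
$$
  1-\beta-C\delta^2\le\lambda\le 1-\frac{1}{|I|}\sum_{i,j}J_{ij}+C\delta^2.
$$

{\rm (ii)} The Curie-Weiss model with square-root rates and $N\ge\delta_0^{-2}$
satisfies
$$
  |\lambda-2(1-\beta)|\le C/N.
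$$
\end{theorem}

For the ferromagnet with couplings $\beta/D$ on any $D$-regular graph, part (i)
gives $\lambda=1-\beta+O(1/D)$. This includes the discrete tori in high dimension,
uniformly in their size, and periodic lattice models with long interaction range.
The proof of the upper bounds also works for $\beta>1$, with constants depending
on $\beta$. Hence, for both rates, the curvature of the Curie-Weiss model is
negative for $\beta>1$ and large $N$.

\begin{proof}
A spin $a$ flips at the rate $\gamma(h)e^{-ah}$, where $\gamma=1/(2\cosh h)$ in
(i) and $\gamma=1$ in (ii). At each site, we write $\mu(a)=e^{au}/(2\cosh u)$ and
$\psi(a)=ga+\mbox{const.}$, and we abbreviate
\begin{equation}\label{3.abb}
  t=h-u,\quad H=\cosh h,\quad U=\cosh u,\quad s=\frac{\sinh t}{t},\quad
  \ell=\coth t-\frac1t.
\end{equation}
The composed mean equals $\gamma\Lambda(e^t,e^{-t})/(2U)$. Hence, $A=kg^2$ with
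$k=2\gamma s/U$. Furthermore, $(Q(h)\psi)_a=gf(a,h)$ with
$f(a,h)=2\gamma(\sinh h-aH)$. The magnetization $\tanh u$ moves with the velocity
$f(\tanh u,h)=2\gamma\sinh t/U$, and $\pa_uk=-k(\ell+\tanh u)$. Using
$\ell\sinh t=\cosh t-s$ and $H=\cosh(t+u)$, we compute
\begin{align*}
  B&=\gamma kg^2\big(2H-U\sinh t\,(\ell+\tanh u)\big)=\gamma kg^2(H+sU),\\
  \Phi_{ij}(b)&=J_{ij}\Big(\frac12\pa_hk_i\,g_i^2f(b,h_j)
  -k_ig_ig_j\pa_hf(b,h_j)\Big).
\end{align*}

(i) Here, $f(b,h)=\tanh h-b$ and $\pa_hk=kv$ with $v=\ell-\tanh h$. Because of
$\sum_jJ_{ij}x_j=h_i$, the form $M=M(\mu,e_x,h,\psi)$ is given by
\begin{equation}\label{3.hb}
  2M=\sum_ik_ig_i^2\bigg(1+\frac{s_iU_i}{H_i}-h_iv_i+v_i\sum_jJ_{ij}\tanh h_j\bigg)
  -2\sum_{i,j}J_{ij}\frac{k_ig_ig_j}{H_j^2}.
\end{equation}
We show that it is diagonally dominant for suitable weights. With $y=kH^2=sH/U$,
Young's inequality gives
$$
  \frac{2k_i|g_ig_j|}{H_j^2}\le\frac{y_ik_ig_i^2+y_j^{-1}k_jg_j^2}{H_iH_j}.
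$$
We introduce the functions
\begin{equation}\label{3.Theta}
  \Theta_0(u,h)=1+\frac{sU}{H}-hv,\quad
  \Theta_1(u,h)=\bigg(v^2+\frac{(y+y^{-1})^2}{H^2}\bigg)^{1/2}.
\end{equation}
Since $\tanh^2h_j+H_j^{-2}=1$, the Cauchy-Schwarz inequality in $\R^2$ shows that
\begin{align*}
  2M&\ge\sum_ik_ig_i^2\bigg[\Theta_0(u_i,h_i)-\sum_j|J_{ij}|
  \bigg(|v_i||\tanh h_j|+\frac{y_i+y_i^{-1}}{H_iH_j}\bigg)\bigg]\\
  &\ge\sum_ik_ig_i^2(\Theta_0-\beta\Theta_1)(u_i,h_i).
\end{align*}
We have $|h_i|\le 1$, so Lemma \ref{lem.hyp} yields
$\Theta_0-\beta\Theta_1\ge(1-\beta)\Theta_0\ge 2(1-\beta)$. Thus,
$\cM\ge(1-\beta)\cA$, and the lower bound follows from Corollary \ref{coro} (ii).

(ii) Now, $k=2s/U$ and $\pa_hk=k\ell$. With $q_j=H_j-x_j\sinh h_j>0$,
\begin{equation}\label{3.sq}
  M=\sum_ik_ig_i^2\Big(H_i+s_iU_i+\ell_i\sum_jJ_{ij}(\sinh h_j-x_jH_j)\Big)
  -2\sum_{i,j}J_{ij}q_jk_ig_ig_j.
\end{equation}
We estimate $2k_i|g_ig_j|\le(s_i/U_i)k_ig_i^2+2g_j^2$. As $g_j$ and $h_j$ do not
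depend on $x_j$, and the conditional mean of $x_j$ is $\tanh u_j$,
$$
  \E(2q_jg_j^2)=\E\Big(2g_j^2\frac{\cosh t_j}{U_j}\Big)
  =\E\big(k_jg_j^2(1+t_j\ell_j)\big).
$$
Moreover, $|h_j-h_i|\le 2/N$ implies that
\begin{align*}
  \sum_jJ_{ij}(\sinh h_j-x_jH_j)&=\beta\sinh h_i-h_iH_i+O(1/N),\\
  \sum_jJ_{ij}q_j&=\beta H_i-h_i\sinh h_i+O(1/N).
\end{align*}
Since $|\ell|\le 1$ and $s/U\le\cosh t/U\le e$, we infer that
$\cM\ge\E\sum_ik_ig_i^2(\Gamma_\beta(u_i,h_i)-C/N)$, where
\begin{equation}\label{3.Gamma}
  \Gamma_\beta(u,h)=H+sU+\ell(\beta\sinh h-hH)-\frac sU(\beta H-h\sinh h)
  -\beta(1+t\ell).
\end{equation}
By Lemma \ref{lem.hyp},
$\Gamma_\beta=(1-\beta)\Gamma_0+\beta\Gamma_1\ge 2(1-\beta)$, and we conclude as
before.

For the upper bounds, observe that $M(\mu,\mu,h[\mu],\psi)$ is given by
\eqref{3.hb} or \eqref{3.sq} with $x_j$ replaced by $\tanh u_j$ everywhere. The
choice $u_i=0$, $g_i=1$ shows that $\lmf\le 1-|I|^{-1}\sum_{i,j}J_{ij}$ for the
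heat-bath rates and gives twice this bound for the square-root rates. Corollary
\ref{coro} (i) completes the proof.
\end{proof}

\section{General spin systems}\label{sec.gen}

The proof of Theorem \ref{thm.ising} relies on explicit formulas. In general,
$M(\mu,e_x,h,\psi)$ is not the Hessian of the free energy, since it contains the
spins $e_{x_j}$ in place of their conditional laws $\mu_j$. We now use the term
$\cG$ to replace $e_{x_j}$ by $\mu_j$. This is possible only where $[\psi_j]$ is
not small compared to its values at the neighboring sites. At the remaining sites,
we keep $e_{x_j}$ and discard $\psi_j$ instead.

\begin{theorem}\label{thm.main}
Let \eqref{2.hyp} hold with $\delta\le\delta_0$. Then the curvature $\lambda$ of
the Glauber dynamics and the constant $\lmf$, defined in \eqref{2.lmf}, satisfy
$$
  \lmf-C\delta^{1/28}\le\lambda\le\lmf+C\delta^2,
$$
where $C$ and $\delta_0$ depend only on $S$, $Q$, and $R$.
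\end{theorem}

\begin{proof}
Set $\kappa=\delta^{1/28}$ and $\tau=\kappa^8$. By Corollary \ref{coro} and
\eqref{2.basic}, it suffices to prove that $\cM\ge\lmf-C\kappa$ whenever
\begin{equation}\label{4.apriori}
  \cA=1,\quad\E\sum_i\omega_i[\psi_i]^2+\cG\le C.
\end{equation}

We use exchangeable pairs as in Chatterjee \cite{Cha07}. Given $j\in I$, let $x'$
be obtained from $x$ by resampling $x_j$ from $\mu_j(x)$. Then $(x,x')$ and
$(x',x)$ have the same law. We write $f'=f(x')$ and $\Delta_jf=f'-f$, and we let
$\E$ include all auxiliary randomness. Conditionally on the spins outside $j$, the
vector $\xi_j=e_{x_j}-\mu_j$ is centered and independent of $x'$. Hence, for
$f:\Omega\to\R^S$,
\begin{equation}\label{4.stein}
  |\E\langle\xi_j,f\rangle|=|\E\langle\xi_j,\Delta_jf\rangle|\le 2\E|\Delta_jf|.
\end{equation}

{\em Step 1: Regularity under resampling.} We define $\varphi_i=\zeta_i\psi_i$,
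where $\zeta_i=\min\{1,(\tau^{-1}\min\mu_i-1)_+\}$. Since $\zeta_i=1$ unless
$\omega_i>(2\tau)^{-1/4}$, \eqref{4.apriori} gives
\begin{equation}\label{4.cut}
  \E\sum_i[\psi_i-\varphi_i]^2\le C\kappa^2.
\end{equation}
Let $\theta_{ij}=[\Delta_j\varphi_i]+([\varphi_i]+[\varphi_i'])|\Delta_j\mu_i|$,
so that $\theta_{jj}=0$. We claim that
\begin{equation}\label{4.theta}
  \sum_{i,j}\E\theta_{ij}^2\le C\tau^{-3}=C\kappa^{-24}.
\end{equation}
The quantity $\theta_{ij}$ is symmetric in $(x,x')$ and vanishes if both
$\min\mu_i$ and $\min\mu_i'$ are smaller than $\tau$. At the expense of a factor
two, we may therefore restrict the expectation to $\min\mu_i\ge\tau$. On this
event, let $i\neq j$, $x'\neq x$, and $G=G_{ij}(x,x_j')$. As $\mu_i$ and $\mu_i'$
are probability vectors and $[\log r]\le C\eps_{ij}$,
$$
  |\Delta_j\mu_i|\le C\min\{1,[\log\mu_i'-\log\mu_i]\}
  \le C\min\{1,[\log\mu_i'-\log(r\mu_i)]\}+C\eps_{ij}.
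$$
Thus, Lemma \ref{lem.one} (i) and (iv) show that
$$
  [\Delta_j\psi_i]^2\le C\tau^{-1}G,\quad
  [\psi_i']^2|\Delta_j\mu_i|^2\le C\tau^{-1}G+C\eps_{ij}^2[\psi_i']^2.
$$
Using $|\Delta_j\zeta_i|\le|\Delta_j\mu_i|/\tau$ and
$|[\psi_i']-[\psi_i]|\le[\Delta_j\psi_i]$, we find that
$$
  \theta_{ij}^2\le C\tau^{-2}\big([\Delta_j\psi_i]^2
  +[\psi_i']^2|\Delta_j\mu_i|^2\big)
  \le C\tau^{-3}\big(G+\eps_{ij}^2[\psi_i]^2\big),
$$
and \eqref{4.theta} follows from \eqref{4.apriori}.

{\em Step 2: Selection of the sites.} We introduce the nonnegative quantities
$$
  p_i^2=[\varphi_i]^2+\sum_l\eps_{il}[\varphi_l]^2,\quad
  \sigma_k^2=\sum_i\eps_{ik}p_i^2,\quad
  \alpha_k=\min\Big\{1,\frac{[\varphi_k]}{\kappa\sigma_k}\Big\},
$$
with $\alpha_k=1$ if $\sigma_k=0$, and the vectors $Z_k=\alpha_k\xi_k$. By
\eqref{4.apriori}, $\E\sum_i(p_i^2+\sigma_i^2)\le C$. The triangle inequality in
weighted $\ell^2$ spaces gives
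$$
  |\Delta_jp_i|^2\le\theta_{ij}^2+\sum_l\eps_{il}\theta_{lj}^2,\quad
  |\Delta_j\sigma_k|^2\le\sum_i\eps_{ik}|\Delta_jp_i|^2.
$$
Together with \eqref{4.theta} and $\eps_{ij}\le\delta$, this leads to
\begin{equation}\label{4.p}
  \sum_{i,j}\E\big(|\Delta_jp_i|^2+|\Delta_j\sigma_i|^2\big)\le C\kappa^{-24},
  \quad\sum_j\E|\Delta_j\sigma_j|^2\le C\delta\kappa^{-24}=C\kappa^4.
\end{equation}
Since $\sigma_k\alpha_k=\min\{\sigma_k,[\varphi_k]/\kappa\}$, we have
$\sigma_k|\Delta_j\alpha_k|\le 2|\Delta_j\sigma_k|+\theta_{kj}/\kappa$. For
$j\neq k$, we also have $\Delta_j\xi_k=-\Delta_j\mu_k$ and therefore
$\sigma_k\alpha_k|\Delta_j\xi_k|\le\theta_{kj}/\kappa$. Consequently,
\begin{equation}\label{4.Z}
  \sum_j\E\sigma_j^2|\Delta_j\alpha_j|^2\le C\kappa^4,\quad
  \sum_{j\neq k}\E\sigma_k^2|\Delta_jZ_k|^2\le C\kappa^{-26}.
\end{equation}
Conditionally on $x$, let $\chi_k\in\{0,1\}$ be independent random variables with
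means $\alpha_k$. We define
$$
  \nu_k=\chi_k\mu_k+(1-\chi_k)e_{x_k},\quad\widetilde h_i=h_i[\nu],\quad
  d_i=|h_i-\widetilde h_i|=\Big|\sum_k\chi_kW_{ik}\xi_k\Big|.
$$

{\em Step 3: Concentration of the fields.} The vectors $Y_i=\sum_kW_{ik}Z_k$ are
bounded by $C$, and
$|\Delta_jY_i|\le C\eps_{ij}+C\sum_{k\neq j}\eps_{ik}|\Delta_jZ_k|$. By
\eqref{4.stein},
\begin{align*}
  \sum_i\E p_i^2|Y_i|^2
  &=\sum_{i,j}\E\langle\xi_j,p_i^2\alpha_jW_{ji}Y_i\rangle\\
  &\le C\sum_{i,j}\eps_{ij}\E\Big((p_i+p_i')|\Delta_jp_i|+p_i^2|\Delta_j\alpha_j|
  +\eps_{ij}p_i^2+p_i^2\sum_{k\neq j}\eps_{ik}|\Delta_jZ_k|\Big)\\
  &=I_1+\cdots+I_4.
\end{align*}
The Cauchy-Schwarz inequality, \eqref{2.hyp}, \eqref{4.p}, and \eqref{4.Z} yield
$$
  I_1\le C\delta\kappa^{-12},\quad
  I_2=C\sum_j\E\sigma_j^2|\Delta_j\alpha_j|\le C\kappa^2,\quad I_3\le C\delta^2,
$$
and, by the definition of $\sigma_k$,
$$
  I_4\le C\Big(\sum_{i,j,k}\eps_{ij}^2\eps_{ik}\E p_i^2\Big)^{1/2}
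  \Big(\sum_{j\neq k}\E\sigma_k^2|\Delta_jZ_k|^2\Big)^{1/2}
  \le C\delta\kappa^{-13}.
$$
The independence of the $\chi_k$ implies that
$\E(d_i^2\,|\,x)\le|Y_i|^2+C\delta^2$. Hence,
\begin{equation}\label{4.d}
  \E\sum_ip_i^2d_i^2\le C\kappa^2.
\end{equation}

{\em Step 4: Replacement of the spins.} In this step, $\Phi_{ij}$ is evaluated at
$(\mu,h,\varphi)$. Resampling $x_j$ does not change $h_j$ and $\varphi_j$, and it
changes $h_i$ by $O(\eps_{ij})$. We claim that
$$
  |\Delta_j\Phi_{ij}|\le C\eps_{ij}(\tau^{-1}\theta_{ij}+\eps_{ij}p_i)
  (p_i+p_i'+p_j).
$$
Indeed, if $\min\mu_i\ge\tau$ and $\min\mu_i'\ge\tau$, this follows from Lemma
\ref{lem.one} (iii), since $\Lambda_{ab}$ and $\na_h\Lambda_{ab}$ have the
Lipschitz constant $C/\tau$ with respect to $\mu_i$ in this region. Otherwise, one
of $\varphi_i$, $\varphi_i'$ vanishes, so that
$[\varphi_i]+[\varphi_i']\le\theta_{ij}$, and the claim follows from
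\eqref{2.basic}. The same bound \eqref{2.basic} gives
$\sum_i|\Phi_{ij}|\le C\sigma_j(\sigma_j+p_j)$. Because of
$e_{x_j}-\nu_j=\chi_j\xi_j$, we deduce from \eqref{4.stein}, \eqref{4.theta}, and
\eqref{4.Z} that
\begin{align}
  \Big|\E\sum_{i,j}\langle e_{x_j}-\nu_j,\Phi_{ij}\rangle\Big|
  &=\Big|\sum_{i,j}\E\langle\xi_j,\alpha_j\Phi_{ij}\rangle\Big|
  \le 2\sum_{i,j}\E\big(|\Delta_j\Phi_{ij}|+|\Phi_{ij}||\Delta_j\alpha_j|\big)
  \nonumber\\
  &\le C(\delta\kappa^{-20}+\delta^2+\kappa^2)\le C\kappa.\label{4.Phi}
\end{align}

{\em Step 5: Conclusion.} The term $B^+$ is unbounded in $\mu$, but by Lemma
\ref{lem.one} (iii), it changes at most by a factor $e^{C_1d_i}$ when $h_i$ is
replaced by $\widetilde h_i$. We compensate for this by setting
$\widetilde\psi_i=\chi_ie^{-C_1d_i}\varphi_i$. Then
\begin{equation}\label{4.Bp}
  B^+(\mu_i,\widetilde h_i,\widetilde\psi_i)\le B^+(\mu_i,h_i,\psi_i).
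\end{equation}
Moreover, by $(1-\alpha_i)[\varphi_i]^2\le\kappa^2\sigma_i^2$ and \eqref{4.d},
\begin{equation}\label{4.tilde}
  \E\sum_i[\varphi_i-\widetilde\psi_i]^2
  \le\E\sum_i(1-\alpha_i+C_1^2d_i^2)[\varphi_i]^2\le C\kappa^2.
\end{equation}
Let $M_0=M-\sum_iB_i^+-\lmf\sum_iA_i$. By \eqref{2.basic}, this is a quadratic
form in $\psi$ with $|M_0|\le C\sum_i[\psi_i]^2$, uniformly in its other
arguments. By Lemma \ref{lem.one} (iii),
\begin{align*}
  |M_0(\mu,\nu,h,\varphi)-M_0(\mu,\nu,\widetilde h,\varphi)|
  &\le C\sum_id_i[\varphi_i]^2
  +C\sum_{i,j}\eps_{ij}(d_i+d_j)([\varphi_i]^2+[\varphi_j]^2)\\
  &\le C\sum_id_ip_i^2.
\end{align*}
In $\E M_0(\mu,e_x,h,\psi)$, we replace successively $\psi$ by $\varphi$, $e_x$ by
$\nu$, $h$ by $\widetilde h$, and $\varphi$ by $\widetilde\psi$. Each replacement
costs at most $C\kappa$, by \eqref{4.cut}, \eqref{4.Phi}, \eqref{4.d}, and
\eqref{4.tilde}, respectively. Taking into account \eqref{4.Bp} and $\cA=1$, we
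obtain
$$
  \cM-\lmf\ge\E\Big(M(\mu,\nu,h[\nu],\widetilde\psi)
  -\lmf\sum_iA(\mu_i,h_i[\nu],\widetilde\psi_i)\Big)-C\kappa.
$$
If $\chi_i=1$, then $\mu_i=\nu_i$. If $\chi_i=0$, then $\widetilde\psi_i=0$, and
the integrand does not depend on $\mu_i$. Approximating $\nu_i=e_{x_i}$ at the
latter sites by elements of $X(S)$, we see from \eqref{2.lmf} that the integrand
is nonnegative. This proves the theorem.
\end{proof}

We apply the theorem to exchangeable models, like the Curie-Weiss-Potts model at
any temperature. Let $V\in\R^S$ and a symmetric matrix $W\in\R^{S\times S}$ be
given, and let $\lambda_N$ be the curvature for $|I|=N$, $W_i=V$, and $W_{ij}=W/N$
for $i\neq j$. Formulas \eqref{2.M}--\eqref{2.coer} do not require that
$W_{ii}=0$. We denote by $\lambda^{(n)}$ the constant \eqref{2.lmf} for $|I|=n$,
$W_i=V$, and $W_{ij}=W/n$ for {\em all} $i$, $j$. It belongs to the limit equation
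for $n$ populations of equal size. In particular, $\lambda^{(1)}$ is the curvature
studied in \cite{EFS20}.

\begin{corollary}\label{coro.lim}
The limit $\lim_{N\to\infty}\lambda_N$ exists and equals
$\inf_{n\ge 1}\lambda^{(n)}$.
\end{corollary}

\begin{proof}
By \eqref{2.coer}, almost minimizers in \eqref{2.lmf} satisfy $\sum_iB_i^+\le C$.
Adding or removing the couplings $W_{ii}=W/N$ thus changes $M$ and $\sum_iA_i$ by
$O(1/N)$, by Lemma \ref{lem.one} (iii). Theorem \ref{thm.main} then shows that
$\lambda_N-\lambda^{(N)}\to 0$. Next, let $(\mu,\psi)$ be admissible for
$\lambda^{(n)}$. We copy each pair $(\mu_i,\psi_i)$ to $\lfloor N/n\rfloor$ sites
and put $(\mu_1,0)$ at the remaining ones. As $N\to\infty$, the quotient
$M/\sum_iA_i$ converges to that of $(\mu,\psi)$. Hence,
$\limsup_N\lambda^{(N)}\le\lambda^{(n)}$ for every $n$, and the claim follows.
\end{proof}

The next two remarks show that one population is not sufficient in Corollary
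\ref{coro.lim} and that part (ii) of Theorem \ref{thm.ising} does not extend to all
regular graphs. We use square-root rates and formula \eqref{3.sq} with $\tanh u_j$
in place of $x_j$. Then $\sinh h_j-x_jH_j$ and $q_j$ become $\sinh t_j/U_j$ and
$\cosh t_j/U_j$.

\begin{remark}\rm
Consider the antiferromagnetic Curie-Weiss model with $\beta=-7$. For one
population, $h=\beta\tanh u$ and
$$
  \lambda^{(1)}=\inf_{u\in\R}\Big(H+sU-\beta\,\frac{\cosh t+s}{U}\Big)\ge 2.
$$
For $N$ sites, we choose $u_1=0$, $g_1=1$ and $\tanh u_j=1/\beta$, $g_j=0$ for
$j\ge 2$. All fields equal $1+O(1/N)$, and Corollary \ref{coro} (i) gives
$$
  \lim_{N\to\infty}\lambda_N\le e+(\coth 1-1)(\beta\sinh 1-\cosh 1)
  =e-\frac{7+\coth 1}{e}<0.
$$
Thus, the limit equation is positively curved, while the particle systems are not.
\qed
\end{remark}

\begin{remark}\rm
Let $I=(\Z/n\Z)^d$ with even $n\ge 4$, and let $J_{ij}=\beta/(2d)$ for nearest
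neighbors, where $\beta=0.9$. We choose $g_i=1$ and $u_i=\pm\log 2$ on the two
sublattices. Then $U=5/4$, $|h|=0.54$, $|t|=0.54+\log 2$, and $t_j=-t_i$ for
neighbors. Since $H<1.15$, $s<1.28$, and $\cosh t>1.86$,
$$
  \lmf\le H+sU-\beta\,\frac{3\cosh t-s}{U}<-\frac13.
$$
For large $d$, the square-root dynamics of this ferromagnet has negative
curvature, although Dobrushin's condition holds. By Theorem \ref{thm.ising}, the
heat-bath dynamics of the same Gibbs measure has the curvature $0.1+O(1/d)$.
\qed
\end{remark}

\begin{appendix}
\section{Properties of the composed mean}\label{sec.mean}

We begin with the logarithmic mean, which is symmetric, increasing, concave, and
homogeneous of degree one by \eqref{1.log}. Property (iii) below quantifies the
tangent inequality of \cite[Lemma~2.2]{ErMa12}; a similar computation can be found
in \cite[Section~2]{KLMP24}.

\begin{lemma}[Logarithmic mean]\label{lem.log}
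Let $s$, $t$, $s'$, $t'>0$.

{\rm (i)} We have $\Lambda(s,t)\ge\frac14s^{3/4}t^{1/4}$ and
$\pa_1\Lambda(s,t)\ge\frac18(t/s)^{1/2}$.

{\rm (ii)} All partial derivatives of $\Lambda$ and $\pa_1\Lambda$ with respect to
$(\log s,\log t)$ are bounded in modulus by $\Lambda$ and $\pa_1\Lambda$,
respectively.

{\rm (iii)} With $z=\log(s'/t')-\log(s/t)$,
$$
  s\pa_1\Lambda(s',t')+t\pa_2\Lambda(s',t')-\Lambda(s,t)
  \ge\frac{1}{36}\min\{s,t\}\min\{1,z^2\}.
$$
\end{lemma}

\begin{proof}
We use \eqref{1.log} and $\pa_1\Lambda(s,t)=\int_0^1p(t/s)^{1-p}dp$. Restricting
the integrals to one side of $p=3/4$ and of $p=1/2$, according to the sign of
$s-t$, gives (i). Differentiation under the integral gives (ii). The left-hand
side of (iii) equals
$$
  \int_0^1s^pt^{1-p}\big(pe^{-(1-p)z}+(1-p)e^{pz}-1\big)dp.
$$
The bracket is convex in $z$, has a double zero at $z=0$, and its second
derivative is at least $p(1-p)/3$ for $|z|\le 1$. It is therefore at least
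$p(1-p)\min\{1,z^2\}/6$.
\end{proof}

\begin{lemma}[Estimates for one spin]\label{lem.one}
Let $\mu\in X(S)$, $\omega=(\min\mu)^{-1/4}$, $m\in(0,\infty)^S$,
$h\in[-R,R]^S$, and $\psi\in\R^S$. Then, at $(\mu,h,\psi)$:

{\rm (i)} $|K\psi|^2\le CA$, $A\le C[\psi]^2$, and $[\psi]^2\le C\omega A$.

{\rm (ii)} $B^+\ge c\omega[\psi]^2$ and $|B^-|\le CA^{1/2}[\psi]$.

{\rm (iii)} The derivatives of $\Lambda_{ab}(m,h)$ with respect to $(\log m,h)$ up
to order three are bounded by $C\Lambda_{ab}(m,h)$. The derivatives of $B^+$ and
$B^-$ with respect to $h$ up to order two are bounded by $CB^+$ and $C[\psi]^2$,
respectively.

{\rm (iv)} The function \eqref{2.Xi} satisfies
$\Xi(\mu,m,h,\psi)\ge c(\min m)[\psi]^2\min\{1,[\log\mu-\log m]^2\}$.
\end{lemma}

\begin{proof}
The rates satisfy $c\le Q_{ab}\le C$ for $a\neq b$. We may assume that $[\psi]>0$.
Let $\mu$ attain its maximum at $o$ and its minimum at $z\neq o$, and choose
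$a\neq o$ with $|\psi_a-\psi_o|\ge[\psi]/2$. Note that $\mu_o\ge 1/|S|$.

(i) The first two bounds hold since the coefficients of $K$ are bounded. The third
one follows from $\Lambda_{oa}\ge c\mu_a^{1/4}\ge c/\omega$; see Lemma
\ref{lem.log} (i).

(ii) We have
$B^-=\frac12\sum_b|Q_{bb}|\mu_b\pa_{m_b}A+\langle K\psi,Q\psi\rangle$, where
$\pa_{m_b}A\ge 0$ and $\sum_b\mu_b\pa_{m_b}A=A$. Together with (i), this gives the
bound for $B^-$. Every state $b\neq o$ has an incoming flux of at least
$\mu_oQ_{ob}\ge c$. Hence, by Lemma \ref{lem.log} (i),
$$
  B^+\ge c\sum_{b\neq o}\sum_{b'}\Big(\frac{\mu_{b'}}{\mu_b}\Big)^{1/2}
  (\psi_b-\psi_{b'})^2.
$$
If $|\psi_z-\psi_o|\ge[\psi]/4$, the pair $(b,b')=(z,o)$ contributes at least
$c\omega^2[\psi]^2$. Otherwise, $|\psi_z-\psi_a|\ge[\psi]/4$, and the pairs
$(a,o)$ and $(z,a)$ contribute at least
$$
  c\big(\mu_a^{-1/2}+(\mu_a/\mu_z)^{1/2}\big)[\psi]^2\ge 2c\mu_z^{-1/4}[\psi]^2.
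$$

(iii) This follows from Lemma \ref{lem.log} (ii) and the smoothness of
$\log Q_{ab}$. For $B^+$, observe that it is a sum of nonnegative terms, each of
which depends on $h$ through two rates and one factor $\pa_1\Lambda$.

(iv) Join two states $b$, $b'$ if $|\psi_b-\psi_{b'}|\ge[\psi]/2$. A maximum point
and a minimum point of $\psi$ are joined, and every state is joined to one of
them. This graph has diameter at most three. Thus, on one of its edges, the
increment of $\log\mu-\log m$ is at least $[\log\mu-\log m]/3$ in modulus. All
pairs of states give a nonnegative contribution to $\Xi$, and we apply Lemma
\ref{lem.log} (iii) to this edge.
\end{proof}

\section{Inequalities for hyperbolic functions}\label{sec.hyp}

\begin{lemma}\label{lem.hyp}
For $u\in\R$ and $|h|\le 1$, the functions \eqref{3.Theta} and \eqref{3.Gamma}
satisfy
$$
  \Theta_0\ge 2,\quad\Theta_0\ge\Theta_1,\quad\Gamma_0\ge 2,\quad\Gamma_1\ge 0.
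$$
\end{lemma}

\begin{proof}
All four functions are even in $(u,h)$, so let $0\le h\le 1$. With the notation
\eqref{3.abb}, we have $H^2\le 12/5$, $\tanh^2h\le 7/12$,
$h\le\sinh h\le 6h/5$, and
\begin{equation}\label{b.H}
  H-1\ge\frac{h^2}{2},\quad
  1-H+h\sinh h=\int_0^hz\cosh z\,dz\ge\frac{h^2}{2}.
\end{equation}
Moreover, $|\ell|\le|t|/3$ and $s\ge 1+t^2/6$ imply that
$sU\ge U+\frac32\ell^2$. Since
$\frac32\ell^2-hH\ell\ge-h^2H^2/6\ge-h^2/2$, we obtain
$sU-hH\ell\ge 1-h^2/2$. In view of \eqref{b.H}, this proves that
$$
  H(\Theta_0-2)=sU-hH\ell-H+h\sinh h\ge 0,\quad
  \Gamma_0\ge H+sU-hH\ell\ge 2.
$$

Next, $y=sH/U\ge 1/U$ and $y/H^2=(\tanh h-\tanh u)/(h-u)\le 1$. By convexity,
$$
  2\le y+y^{-1}\le\max\{U+U^{-1},H^2+H^{-2}\}\le 1+U+\sinh^2h\tanh^2h.
$$
The lower bound gives $H\Theta_1\le y+y^{-1}+(H\ell-\sinh h)^2/4$. Therefore,
\begin{align*}
  H(\Theta_0-\Theta_1)&\ge\Big(\frac32-\frac{H^2}{4}\Big)\ell^2
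  -H\Big(h-\frac{\sinh h}{2}\Big)\ell+(H-1)\\
  &\phantom{xx}{}+\sinh h\Big(h-\Big(\tanh^2h+\frac14\Big)\sinh h\Big).
\end{align*}
The last term is nonnegative, as $\frac{7}{12}+\frac14=\frac56$. The coefficient
of $\ell^2$ is at least $9/10$, and $0\le h-\frac12\sinh h\le h/2$. Hence, the sum
of the first two terms is at least $-h^2/6$, and \eqref{b.H} shows that
$\Theta_0\ge\Theta_1$.

It remains to estimate $\Gamma_1$. The function $hH-\sinh h$ is convex on $[0,1]$,
so that $0\le hH-\sinh h\le h/e\le 3h/8$. By \eqref{b.H}, $s\ge 1$, and
$|\ell|\le|t|/3$,
$$
  \Gamma_1\ge\frac{h^2}{2}+\frac{U^2-1+h^2/2}{U}-\frac{h|t|}{8}-\frac{t^2}{3}
  \ge h^2+(U-1)\Big(1+\frac{1}{2U}\Big)-\frac{h|t|}{8}-\frac{t^2}{3}.
$$
We have
$$
  (U-1)\Big(1+\frac{1}{2U}\Big)
  \ge u^2\Big(\frac12+\frac{u^2}{24}+\frac{1}{4+2u^2}\Big)\ge\frac23u^2,
$$
where the last step follows from $u^4-2u^2+4\ge 0$. Inserting $u=h-t$ yields
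$$
  \Gamma_1\ge\frac53h^2-\frac{35}{24}h|t|+\frac{t^2}{3}\ge 0,
$$
because $(35/24)^2<20/9$.
\end{proof}

\end{appendix}

\end{document}
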